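\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title[The minisocle criterion by pure states]
{A short proof of the minisocle criterion for faithful irreducible projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Gamma$ be a countable group with a multiplier $\zeta$.
A theorem of Bekka and de la Harpe relates
the existence of a projectively faithful irreducible $\zeta$-representation
of $\Gamma$ to the minisocle of $\Gamma$.
We prove it by minimising one affine function on a state space.
Direct integrals, induction, tensor products and the structure theory
of the minisocle are not needed.
The same argument replaces their hypothesis (Fab)
by a condition on the centre which is also necessary.
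\end{abstract}

\maketitle

\section{\textbf{Introduction}}
\label{section1}

Write $\mathbf T$ for the circle group.
Let $\Gamma$ be a group, with centre $Z(\Gamma)$,
and let $\zeta \in Z^2(\Gamma,\mathbf T)$ be a \emph{multiplier}.
Thus $\zeta$ maps $\Gamma \times \Gamma$ to $\mathbf T$ and satisfies
\begin{equation*}
\zeta(e,x) = \zeta(x,e) = 1,
\qquad
\zeta(x,y)\zeta(xy,w) = \zeta(x,yw)\zeta(y,w).
\end{equation*}
A \emph{$\zeta$-representation} of a subgroup $H$ of $\Gamma$
assigns to each $x \in H$ a unitary operator $\sigma(x)$
on a fixed non-zero Hilbert space, in such a way that
$\sigma(x)\sigma(y) = \zeta(x,y)\sigma(xy)$.
It is \emph{irreducible} if it has no proper non-zero closed invariant subspace,
and \emph{P-faithful} if $\sigma(x)$ is scalar only for $x = e$.

When $H$ is normal in $\Gamma$, the conjugate of $\sigma$ by $\gamma \in \Gamma$
is given by\footnote{In \cite{BeHa--10},
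multipliers are normalised by $\zeta(\gamma,\gamma^{-1}) = 1$,
and the scalar factor is written $\zeta(\gamma,x)\zeta(\gamma x,\gamma^{-1})$.
The two factors then agree, by the cocycle identity
for $(\gamma x, \gamma^{-1}, \gamma)$. No normalisation is needed here.}
\begin{equation}
\label{eq1}
\sigma^\gamma(x) \, = \,
\frac{\zeta(\gamma,x)}{\zeta(\gamma x \gamma^{-1},\gamma)} \,
\sigma(\gamma x \gamma^{-1}) .
\end{equation}
Let $\operatorname{Pker}_\Gamma(\sigma)$ be the set of $x \in H$
such that all the operators $\sigma^\gamma(x)$, $\gamma \in \Gamma$,
are equal to one and the same scalar.
One calls $\sigma$ \emph{$\Gamma$-P-faithful}
if $\operatorname{Pker}_\Gamma(\sigma) = \{e\}$.
For $H = \Gamma$ this is P-faithfulness, because
$\sigma^\gamma(x) = \sigma(\gamma)\sigma(x)\sigma(\gamma)^{-1}$ in that case.

The minimal non-trivial normal subgroups of a group are called its \emph{feet}.
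The finite feet of $\Gamma$ generate the \emph{minisocle} $MS(\Gamma)$,
and the finite abelian feet generate a subgroup $MA(\Gamma)$.
Both are normal in $\Gamma$. Both are torsion groups,
since finitely many finite normal subgroups generate a finite group.
\emph{Property (Fab)} for $\Gamma$ means that
the normal closure of each element has finite abelianisation.

The purpose of this note is to give a short proof of the following result,
which is Theorem 4 of \cite{BeHa--10}.

\begin{Thm}[Bekka--de la Harpe]
\label{Thm1}
For a countable group $\Gamma$ and $\zeta \in Z^2(\Gamma,\mathbf T)$,
the conditions
\begin{itemize}
\item[(i)]
$\Gamma$ has a P-faithful irreducible $\zeta$-representation,
\item[(ii)]
$MS(\Gamma)$ has a $\Gamma$-P-faithful irreducible $\zeta$-representation,
\item[(iii)]
$MA(\Gamma)$ has a $\Gamma$-P-faithful irreducible $\zeta$-representation,
\end{itemize}
satisfy $(i) \Longrightarrow (ii) \Longleftrightarrow (iii)$.
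All three are equivalent when $\Gamma$ has Property (Fab).
\end{Thm}

The proof shows at no extra cost what separates (i) from (ii) in general. Set
\begin{equation*}
Z_\zeta(\Gamma) \, = \,
\{ x \in Z(\Gamma) \mid \zeta(x,\gamma) = \zeta(\gamma,x)
\text{ for all } \gamma \in \Gamma \} .
\end{equation*}

\begin{Thm}
\label{Thm2}
For any countable group $\Gamma$ and any $\zeta \in Z^2(\Gamma,\mathbf T)$,
Conditions (ii) and (iii) are equivalent.
Condition (i) holds if and only if they hold and $Z_\zeta(\Gamma)$ is a torsion group.
\end{Thm}

Theorem \ref{Thm1} follows at once.
Indeed, the normal closure of a central element is cyclic,
so that Property (Fab) forces $Z(\Gamma)$ to be a torsion group.

\medskip

Theorem \ref{Thm1} is a projective analogue of the criterion
of Gasch\"utz \cite{Gasc--54}, as extended to countable groups in \cite{BeHa--08}.
The only earlier proof known to us is that of \cite{BeHa--10}.
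It passes to a countable central extension, chosen with the help of Property (Fab),
and appeals to Proposition 1 and Lemmas 9, 10, 12 and 13 of \cite{BeHa--08}.
A restricted representation and an induced representation
are decomposed as direct integrals,
and the non-abelian part of the minisocle is handled
by an infinite tensor product.
Later work includes \cite{CaHa--20}, which builds on \cite{BeHa--08}
for ordinary representations, and \cite{CaJT--26}, on finite groups.

Here the groups $MA(\Gamma)$, $MS(\Gamma)$ and $\Gamma$ are treated
by a single argument, and no representation is transported from one to another.
Each of the three conditions is compared with the non-vanishing
of certain finite products of projections.
The analytic tools are Schur's lemma, the compactness of state spaces,
the Krein--Milman theorem and the GNS construction.

Several ingredients have a history.
The passage to a central extension is standard \cite{Mack--58},
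and Lemma \ref{lemma3} is a variant of Lemma 10 of \cite{BeHa--10}.
The obstruction coming from $Z_\zeta(\Gamma)$ can be seen
in Examples I and VI.b of that paper.
For a finite group, products of projections as in (\ref{eq2})
are a familiar means of isolating the faithful irreducible representations;
see for instance \cite{JeLP--03},
and \cite{Szec--16} for the history of the finite case.
Lemma \ref{lemma5} is a quantitative form
of the square-summability argument in Lemma 10 of \cite{BeHa--08}.
Lemma \ref{lemma7} is an application of Bauer's minimum principle \cite{Baue--58},
in the spirit of the proof of the Gelfand--Raikov theorem.
All these lemmas are proved below.

\medskip

Section \ref{section2} illustrates Theorem \ref{Thm2} and is not used later.
Section \ref{section3} reduces the theorem to Proposition \ref{Prop4}
and proves the easy half of that proposition.
The other half is proved in Section \ref{section4}.
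Section \ref{section5} collects some complements.

\section{\textbf{Examples}}
\label{section2}

In these examples $MS(\Gamma) = \{e\}$, so that (ii) and (iii) hold trivially.

\medskip

\noindent \textbf{Example I.}
A countable torsion-free group satisfies (i) exactly when $Z_\zeta(\Gamma) = \{e\}$.
For $\Gamma = \mathbf Z^2$, which does not have Property (Fab), and
$\zeta((a,b),(a',b')) = \exp(2\pi i \theta ab')$,
this is the classical condition that $\theta$ be irrational.

\medskip

\noindent \textbf{Example II.}
A countable group whose non-trivial conjugacy classes are all infinite
satisfies (i) for every $\zeta$, with or without Property (Fab).
This case is also a consequence of \cite{Omla--14}:
the reduced twisted C$^*$-algebra is prime and separable, hence primitive.

\medskip

\noindent \textbf{Example III.}
The group $\Gamma = \mathbf Z^2 \rtimes \{\pm 1\}$ has torsion.
It has finite conjugacy classes $\{v,-v\}$ generating infinite cyclic groups,
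so that Property (Fab) fails.
A finite normal subgroup meets $\mathbf Z^2$ trivially,
hence centralises it, and is therefore trivial.
As the centre is trivial too, $\Gamma$ satisfies (i) for every $\zeta$.

\section{\textbf{Split subgroups of the central extension
\\
Beginning of proof of Theorem \ref{Thm2}}}
\label{section3}

Let $(\delta_y)_{y \in \Gamma}$ be the standard basis of $\ell^2(\Gamma)$.
The unitary operators defined by $u_x \delta_y = \zeta(x,y)\delta_{xy}$
satisfy $u_xu_y = \zeta(x,y)u_{xy}$. Hence
\begin{equation*}
E \, = \, \{ z u_x \mid z \in \mathbf T, \ x \in \Gamma \}
\end{equation*}
is a group, and $p : zu_x \longmapsto x$ is a homomorphism
onto $\Gamma$ with central kernel $\mathbf T$.
Note that $Z_\zeta(\Gamma) = p(Z(E))$.

For a normal subgroup $H$ of $\Gamma$, set $E_H = p^{-1}(H)$,
and let $\mathcal A_H$ be the $*$-algebra spanned by $E_H$.
Since $u_x\delta_e = \delta_x$, the $u_x$ are linearly independent,
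and $a\delta_e \ne 0$ for every non-zero $a \in \mathcal A_\Gamma$.
A $\zeta$-representation $\sigma$ of $H$ therefore defines
a $*$-representation $u_x \longmapsto \sigma(x)$ of $\mathcal A_H$,
which we also denote by $\sigma$.
Formula (\ref{eq1}) now reads
$\sigma^\gamma(x) = \sigma(u_\gamma u_x u_\gamma^{-1})$.

\medskip

\noindent \textbf{Definition.}
\emph{A} split subgroup \emph{is a normal subgroup $N \ne \{1\}$ of $E$
such that $N \cap \mathbf T = \{1\}$.
A} split foot \emph{is a finite foot of $E$ which is split.}

\medskip

Clearly $p$ is injective on every split subgroup,
and every finite split subgroup contains a split foot.

\begin{Lemma}
\label{lemma3}
A $\zeta$-representation $\sigma$ of $H$ fails to be $\Gamma$-P-faithful
if and only if it is trivial on some split subgroup contained in $E_H$.
\end{Lemma}

\emph{Proof.}
Let $N$ be the largest normal subgroup of $E$
contained in the kernel of $\sigma\vert_{E_H}$.
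For $x \in H$ and $z \in \mathbf T$, we have $z^{-1}u_x \in N$
if and only if $\sigma^\gamma(x) = z \operatorname{id}$ for all $\gamma \in \Gamma$.
Thus $\operatorname{Pker}_\Gamma(\sigma) = p(N)$.
Moreover $N \cap \mathbf T = \{1\}$, since $\sigma(z) = z \operatorname{id}$.
Hence $p(N) \ne \{e\}$ if and only if $N \ne \{1\}$, in which case $N$ is split.
\hfill $\square$

\medskip

For a non-empty finite subset $F$ of $E$, consider the mean
\begin{equation*}
m_F \, = \, \frac{1}{\vert F \vert} \sum_{g \in F} g .
\end{equation*}
If $L$ is a split foot, $m_L$ is an orthogonal projection
which is central in $\mathcal A_\Gamma$.
In any unitary representation of $L$, it acts as the projection onto the $L$-fixed vectors.
We say that $(\Gamma,\zeta)$ satisfies \emph{Condition} (P) if
\begin{equation}
\label{eq2}
(1 - m_{L_1}) \cdots (1 - m_{L_k}) \, \ne \, 0
\end{equation}
for every finite family $L_1, \hdots, L_k$ of \emph{abelian} split feet.

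\begin{Prop}
\label{Prop4}
Let $\Gamma$ be countable and let $H$ be a normal subgroup containing $MA(\Gamma)$.
The following are equivalent:
\begin{itemize}
\item[($\alpha$)]
$H$ has a $\Gamma$-P-faithful irreducible $\zeta$-representation;
\item[($\beta$)]
Condition {\rm (P)} holds and $H \cap Z_\zeta(\Gamma)$ is a torsion group.
\end{itemize}
\end{Prop}

Theorem \ref{Thm2} follows by taking for $H$ the groups
$MA(\Gamma)$, $MS(\Gamma)$ and $\Gamma$.
Indeed, Condition (P) does not involve $H$,
and the first two groups are torsion groups.

\medskip

\noindent \textbf{Proof of $(\alpha) \Longrightarrow (\beta)$.}
Let $\sigma$ be as in $(\alpha)$.
If $x \in H \cap Z_\zeta(\Gamma)$, then $u_x$ is central in $E$.
By Schur's lemma $x \in \operatorname{Pker}_\Gamma(\sigma)$, so that $x = e$.

Let $L$ be an abelian split foot.
The isomorphism $p : L \longrightarrow p(L)$ is compatible with conjugation,
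so that $p(L)$ is a finite abelian foot of $\Gamma$, and $L \subset E_H$.
The projection $\sigma(m_L)$ commutes with $\sigma(H)$,
and is not the identity by Lemma \ref{lemma3}. It is therefore zero.
Thus $\sigma$ maps the product in (\ref{eq2}) to the identity,
and this product is not zero.
\hfill $\square$

\section{\textbf{End of proof of Theorem \ref{Thm2}}}
\label{section4}

Given split feet $L_1, \hdots, L_k$, where $k \ge 0$, set
\begin{equation}
\label{eq3}
K \, = \, \mathbf T L_1 \cdots L_k,
\qquad
\eta \, = \, (1 - m_{L_1}) \cdots (1 - m_{L_k}) \, \delta_e .
\end{equation}
Then $K$ is normal in $E$, its image $p(K)$ is finite,
and $m_{L_i}\eta = 0$ for all $i$.

\begin{Lemma}
\label{lemma5}
Let $N$ be a subgroup of $E$ with $N \cap K = \{1\}$.
Then $\Vert m_F \eta \Vert^2 = \Vert \eta \Vert^2 / \vert F \vert$
for every non-empty finite subset $F$ of $N$.
\end{Lemma}

\emph{Proof.}
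The vector $\eta$ is supported in $p(K)$,
so that $g\eta$ is supported in $p(g)p(K)$.
For $g \in N$ these cosets are pairwise distinct,
because $\mathbf T \subset K$ and $N \cap K = \{1\}$.
Hence the vectors $g\eta$, $g \in F$, are pairwise orthogonal,
and each has norm $\Vert \eta \Vert$.
\hfill $\square$

\begin{Lemma}
\label{lemma6}
If Condition {\rm (P)} holds, then $\eta \ne 0$
for all split feet $L_1, \hdots, L_k$, abelian or not.
\end{Lemma}

\emph{Proof.}
The factors $1 - m_{L_i}$ are commuting projections,
so we may discard repetitions, start with the abelian feet,
and add the others one at a time.
Suppose that $\eta \ne 0$ for $L_1, \hdots, L_k$,
and let $L$ be a non-abelian split foot distinct from these.
By minimality, $[L,L_i] \subset L \cap L_i = \{1\}$ for all $i$,
and $Z(L) = \{1\}$.
Hence $K$ centralises $L$, and $L \cap K = \{1\}$.
Lemma \ref{lemma5} gives $\Vert m_L\eta \Vert < \Vert \eta \Vert$,
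so that $(1 - m_L)\eta \ne 0$.
\hfill $\square$

\medskip

We recall two standard facts on a unital C$^*$-algebra $\mathcal B$;
see \S\S~2.4 and 2.5 of \cite{Dixm--69}.
Its states form a weak$^*$ compact convex set $S$.
For each extreme point $\varphi$ of $S$, the GNS construction provides
an irreducible representation $\sigma$ of $\mathcal B$ and a unit vector $\xi$
such that $\varphi(b) = \langle \sigma(b)\xi, \xi \rangle$ for all $b \in \mathcal B$.

\begin{Lemma}
\label{lemma7}
Let $(b_j)_{j \in J}$ be a family in a unital C$^*$-algebra $\mathcal B$.
Assume that, for every finite subset $J_0$ of $J$, some state $\varphi$ satisfies
\begin{equation}
\label{eq4}
\sum_{j \in J_0} \varphi(b_j^*b_j) \, \le \, \frac12 .
\end{equation}
Then $\mathcal B$ has an irreducible representation $\sigma$
such that $\sigma(b_j) \ne \operatorname{id}$ for all $j \in J$.
\end{Lemma}

\emph{Proof.}
Define $f : S \longrightarrow [0,\infty]$ by
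$f(\varphi) = \sum_{j \in J} \varphi(b_j^*b_j)$.
This function is affine, and it is lower semi-continuous
as the supremum of its finite partial sums.
The closed subsets of $S$ defined by (\ref{eq4})
have the finite intersection property, and $f \le 1/2$ on their intersection.
Hence $f$ attains a minimum $c \le 1/2$,
and $f^{-1}(c)$ is a non-empty closed face of $S$.
By the Krein--Milman theorem this face has an extreme point,
which is then extreme in $S$.
The associated pair $(\sigma,\xi)$ satisfies
$\Vert \sigma(b_j)\xi \Vert^2 \le c < \Vert \xi \Vert^2$ for all $j$.
\hfill $\square$

\medskip

\noindent \textbf{Proof of $(\beta) \Longrightarrow (\alpha)$ in Proposition \ref{Prop4}.}
Consider the split subgroups contained in $E_H$ which contain no split foot
and which are the normal closure in $E$ of a single commutator of $E$.
Each of them is infinite.
There are at most countably many of them, because $[zu_x, z'u_y] = [u_x,u_y]$.
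List them as $N_1, N_2, \hdots$ (the list may be finite or empty),
and choose a subset $F_n$ of $N_n$ with $2^{n+1}$ elements.
Let $\mathcal F$ be the family consisting of the sets $F_n$
and of all the split feet contained in $E_H$.

\medskip

\emph{Every split subgroup $N \subset E_H$ contains a member of $\mathcal F$.}
We may assume that $N$ contains no split foot.
If $N$ were central in $E$, it would embed in the torsion group
$H \cap Z_\zeta(\Gamma)$, and any $g \ne 1$ in $N$
would generate a finite split subgroup, contrary to the assumption.
Hence there are $g \in N$ and $h \in E$ with $[g,h] \ne 1$.
The normal closure of $[g,h]$ lies in $N$ and is one of the $N_n$,
so that $F_n \subset N$.

\medskip

\emph{Lemma \ref{lemma7} applies to the family $(m_F)_{F \in \mathcal F}$
in the norm closure $\mathcal B$ of $\mathcal A_H$.}
Let $L_1, \hdots, L_k$ be the split feet
in a given finite subfamily of $\mathcal F$,
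and let $K$ and $\eta$ be as in (\ref{eq3}).
By Lemma \ref{lemma6}, we can define a state on $\mathcal B$ by
$\varphi(b) = \langle b\eta, \eta \rangle / \Vert \eta \Vert^2$.
For each $n$, the normal subgroup $N_n \cap K$ of $E$ embeds in $p(K)$, so it is finite.
It is trivial, since $N_n$ contains no split foot.
Using Lemma \ref{lemma5}, we obtain
\begin{equation*}
\sum_{i=1}^k \varphi(m_{L_i}^*m_{L_i}) + \sum_n \varphi(m_{F_n}^*m_{F_n})
\, = \, 0 + \sum_n 2^{-n-1} \, \le \, \frac12 ,
\end{equation*}
as required.

\medskip

Let $\sigma$ be the irreducible representation of $\mathcal B$ given by Lemma \ref{lemma7}.
The $u_x$, $x \in H$, span a dense subspace of $\mathcal B$,
so that $x \longmapsto \sigma(u_x)$ is an irreducible $\zeta$-representation of $H$.
If $\sigma$ were trivial on a split subgroup contained in $E_H$,
we would have $\sigma(m_F) = \operatorname{id}$ for some $F \in \mathcal F$,
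which is excluded.
By Lemma \ref{lemma3}, this $\zeta$-representation is $\Gamma$-P-faithful.
\hfill $\square$

\medskip

This completes the proof of Theorems \ref{Thm1} and \ref{Thm2}.

\section{\textbf{Final remarks}}
\label{section5}

(A) The countability of $\Gamma$ was used only to list the groups $N_n$.
If $H \subset MS(\Gamma)$, that list is empty,
because each $N_n$ would be isomorphic to the normal closure in $\Gamma$
of an element of $MS(\Gamma)$, which is finite.
Hence $(i) \Longrightarrow (ii) \Longleftrightarrow (iii)$
holds for groups of any cardinality.

\medskip

(B) The representation constructed in Section \ref{section4}
is defined on a C$^*$-algebra of operators on $\ell^2(\Gamma)$.
Thus a countable group satisfying (i)
has a P-faithful irreducible $\zeta$-representation
which is weakly contained in its regular $\zeta$-representation.

\medskip

(C) The other theorem of \cite{BeHa--10}, numbered 1 there,
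is independent of the above.
It states that $\Gamma$ satisfies (i) for some $\zeta$
if and only if $\Gamma \approx \Delta / Z(\Delta)$
for a group $\Delta$ with a faithful irreducible unitary representation,
and that $\Delta$ can be taken countable if $\Gamma$ is.
For completeness we include the argument, which is essentially the original one.

If $\pi$ is as in (i), let $\Delta$ be the group of unitary operators
generated by $\pi(\Gamma)$.
It acts faithfully and irreducibly, and it is countable if $\Gamma$ is.
Schur's lemma gives $Z(\Delta) = \Delta \cap \mathbf T$.
So $\Delta/Z(\Delta)$ is the image of $\Gamma$ in the projective unitary group,
which is isomorphic to $\Gamma$.
Conversely, let $\rho$ be a faithful irreducible unitary representation of a group $\Delta$.
Then $\rho^{-1}(\mathbf T) = Z(\Delta)$, by Schur's lemma and faithfulness.
Composing $\rho$ with a section $\Delta/Z(\Delta) \longrightarrow \Delta$
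which preserves the unit element gives a P-faithful irreducible
projective representation of $\Delta/Z(\Delta)$.

\end{document}
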